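\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\s}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The weighted generalized Carleson embedding]{A Short Proof of the Generalized Carleson Embedding into Weighted Outer Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Do and Lewers that the continuous wave packet transform maps $L^q(\R,w)$ into a weighted outer $L^q$ space when $2<q<\infty$ and $w\in\A_{q/2}$. The argument consists of one finite selection of Vitali type, one unweighted $L^2$ estimate and a packing lemma. It uses no interpolation, and the only theorem it quotes from harmonic analysis is Muckenhoupt's bound for the maximal function.
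\end{abstract}

\maketitle

\section{Introduction}

Time-frequency analysis goes back to Carleson's theorem on the pointwise convergence of Fourier series \cite{carleson}. In the form given to it by Lacey and Thiele \cite{lt1997,lt2000}, one of its main steps is to organize the large wave packet coefficients of a function into trees, and to count these trees by almost orthogonality. Do and Thiele \cite{dt} recast this step as a \emph{generalized Carleson embedding}, that is, a bound for the wave packet transform from $L^q(\R)$ into an outer $L^q$ space. Localized versions were later found by Di Plinio and Ou \cite{dpo}, Uraltsev \cite{uraltsev}, and Di Plinio and Fragkos \cite{dpf}.

Weighted estimates for the number of trees were obtained in a discrete setting by Do and Lacey \cite{dl}. Building on that work, Do and Lewers \cite{dlew} extended the embedding of \cite{dt} to Muckenhoupt weights. Their proof interpolates between two endpoint bounds. The outer $L^\infty$ bound comes from weighted square function theory. The weak outer $L^q$ bound needs two selection algorithms, one of which may be restarted infinitely often, and for each algorithm an $L^2$ restriction estimate with a logarithmic improvement. These are followed by sharp maximal function estimates, a good-$\lambda$ inequality and the openness of the $\A_p$ condition.

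The aim of this paper is to prove the same theorem by a much shorter route. We do not assume the unweighted embedding, which is reproved along the way.

\subsection{The Wave Packet Transform and Main Result}

Let $X=\R\times\R\times(0,\infty)$. For a Schwartz function $\phi$ and a point $z=(y,\eta,t)\in X$, put
\[
\phi_z(x)=e^{-i\eta(y-x)}\,\frac1t\,\overline{\phi\Big(\frac{y-x}{t}\Big)},
\qquad
P(f)(z)=\ip{f}{\phi_z}=\int_\R f\,\overline{\phi_z}.
\]
The outer measure space $(X,\sigma^w,\s^w)$ of \cite{dlew} depends on a weight $w$ and on parameters $\Theta=(C_1,C_2,b)$ with $0<b<\min(C_1,C_2)$. We recall it in Section~\ref{s.outer}.

\begin{theorem}[Do and Lewers]\label{t.main}
Let $0<\delta<b$, and let $\phi$ be a Schwartz function with $\widehat\phi$ supported in $(-\delta,\delta)$. If $2<q<\infty$ and $w\in\A_{q/2}$, then every $f\in L^q(w)$ satisfies
\[
\|P(f)\|_{\mathcal L^q(X,\sigma^w,\s^w)}\lesssim\|f\|_{L^q(w)},
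\]
with a constant depending only on $\Theta$, $\delta$, $\phi$, $q$ and $[w]_{\A_{q/2}}$.
\end{theorem}

The statement in \cite{dlew} is the case $\delta=2^{-8}b$. We bound the super level measure at each height $\lambda$ directly in terms of the maximal function $M_2f$, and then integrate in $\lambda$. Three observations keep the proof short.

\begin{enumerate}
\item \emph{The coefficients may be truncated.} We measure finite trees of points using $\min(|P(f)|,\lambda)$ in place of $|P(f)|$. The upper bound needed in the $L^2$ estimate then holds by definition. Since a single point is a tree, one selection handles both parts of the size.
\item \emph{The exceptional set only has to meet the heavy trees.} It need not contain them. For finitely many trees such a set is found by a Vitali selection, and compactness gives the general case. No infinite algorithm and no approximation of $f$ is required.
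\item \emph{The weight can be left out of the selection.} It enters afterwards through one packing lemma, which we apply once to the selected tents and once to the size outside them.
\end{enumerate}

The remaining ingredients are known, and we reprove them in the form we need. Ordering trees by top frequency and expanding a square to count them is the method of the size lemma in \cite{lt2000}. It was adapted to $X$ in \cite{dt}, from which we also take the lattice of tents. Local counts of trees appear for instance in \cite{dtt,osttw}. Control by $M_2f$ is the guiding idea of \cite{dl,dlew}, and localization by multiplying wave packets by a polynomial is used in \cite{dlew}. Lemma~\ref{l.packing} is a variant of the classical Carleson lemma (see \cite{pereyra}) and of the fact that $\A_\infty$ weights preserve Carleson sequences (see \cite[Lemma~2.6]{hls}). The compactness argument is of the kind used by de Bruijn and Erd\H os \cite{dbe}. A different way to reduce the size to a single component, by dominating the others, is due to Amenta and Uraltsev \cite{au}.

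\subsection{Structure of Paper}
Section~\ref{s.outer} contains the definitions and the facts about weights. The $L^2$ restriction estimate, which involves no weight, is proved in Section~\ref{s.L2}. Theorem~\ref{t.main} is deduced in Section~\ref{s.proof}.

\subsection{Notation}
For an interval $I$ with center $c_I$, we write $aI$ for the concentric interval of length $a|I|$, and
\[
\chi_I(x)=\big(1+|x-c_I|^2/|I|^2\big)^{-1}.
\]
Dyadic intervals are those of the form $2^k[m,m+1)$ with $k,m\in\Z$. We use $\widehat f(\zeta)=\int e^{-i\zeta x}f(x)\,dx$ and $w(G)=\int_Gw$. Let $M$ be the uncentered Hardy--Littlewood maximal operator and $M_2f=M(|f|^2)^{1/2}$. Summing over the dilates $2^kI$ gives
\begin{equation}\label{e.tail}
\int_\R|f|^2\chi_I\lesssim|I|\inf_I\,(M_2f)^2 .
\end{equation}
The letters $z$ and $z'$ always denote points $(y,\eta,t)$ and $(y',\eta',t')$ of $X$. Implicit constants, and the constants $c,C>0$, depend only on the parameters listed in Theorem~\ref{t.main}.

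\section{Outer $L^p$ Spaces and Weights}\label{s.outer}

\subsection{Outer $L^p$ Spaces over $X$}
The following definitions are those of \cite[Section~2]{dlew}. The \emph{tent} with parameters $(x,\xi,s)\in X$ is
\[
T=T(x,\xi,s)=\{z\in X:\ |y-x|<s-t,\ -C_1<t(\eta-\xi)<C_2\}.
\]
It is the disjoint union of a core and two lacunary halves,
\[
T^b=\{z\in T:\ t|\eta-\xi|\le b\},\qquad T^\ell_\pm=\{z\in T:\ \pm t(\eta-\xi)>b\}.
\]
Put $\sigma^w(T)=w((x-s,x+s))$. For $E\subset X$, let $\mu^w(E)$ be the infimum of $\sum_j\sigma^w(T_j)$ over all countable covers of $E$ by tents $T_j$. With the abbreviation
\[
d\nu(z)=w((y-t,y+t))\,dy\,d\eta\,\frac{dt}{t},
\]
the \emph{size} of a Borel function $F$ on $T$ is
\[
\s^w(F)(T)=\Big(\frac1{\sigma^w(T)}\int_{T^\ell_+\cup T^\ell_-}|F|^2\,d\nu\Big)^{1/2}+\sup_{T^b}|F|.
\]
The \emph{super level measure} $\mu^w(\s^w(F)>\lambda)$ is the infimum of $\mu^w(E)$ over all Borel sets $E$ such that $\s^w(F1_{X\setminus E})(T)\le\lambda$ for every tent $T$. Finally,
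\[
\|F\|_{\mathcal L^q(X,\sigma^w,\s^w)}^q=\int_0^\infty q\lambda^{q-1}\mu^w\big(\s^w(F)>\lambda\big)\,d\lambda .
\]

\subsection{Properties of $\A_r$ Weights}
Let $1<r<\infty$; in the application $r=q/2$. A weight $w$ belongs to $\A_r$ if
\[
[w]_{\A_r}=\sup_I\Big(\frac1{|I|}\int_Iw\Big)\Big(\frac1{|I|}\int_Iw^{-1/(r-1)}\Big)^{r-1}<\infty .
\]
Muckenhoupt's theorem \cite{muck} states that $M$ is then bounded on $L^r(w)$, with a bound depending only on $r$ and $[w]_{\A_r}$. H\"older's inequality applied to $\int_Gw^{1/r}w^{-1/r}$ shows that
\begin{equation}\label{e.Ar}
\Big(\frac{|G|}{|I|}\Big)^r\le[w]_{\A_r}\frac{w(G)}{w(I)}\qquad\text{for measurable }G\subset I .
\end{equation}
In particular $w$ is doubling. Also $w(\R)=\infty$, since \eqref{e.Ar} gives $w((-R,R))\lesssim w((R/2,R))$, and the right side would tend to zero as $R\to\infty$ if $w$ were integrable.

\begin{lemma}\label{l.packing}
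Let $w\in\A_r$ and let $g\ge0$ be measurable. Suppose that numbers $a_I\ge0$, indexed by the dyadic intervals, satisfy
\[
\sum_{I\subset J}a_I|I|\le|J|\inf_Jg\qquad\text{for every dyadic }J.
\]
If $\Omega$ is the union of the intervals $I$ with $a_I>0$, then
\[
\sum_Ia_I\,w(I)\le2^{r+1}[w]_{\A_r}\int_\Omega g\,w .
\]
\end{lemma}

\begin{proof}
We may assume that only finitely many $a_I$ are nonzero. Write $w_I=w(I)/|I|$ and $\kappa=2^{-r}[w]_{\A_r}^{-1}$. By \eqref{e.Ar}, the set $G=\{x\in I:w(x)\le\kappa w_I\}$ has measure at most $|I|/2$.

Given $\theta>0$, let $J$ run over the maximal intervals among those with $a_J>0$ and $w_J>\theta$. They are disjoint subsets of $\Omega$, and $w>\kappa\theta$ on at least half of each. Hence
\[
\sum_{I:\,w_I>\theta}a_I|I|\le\sum_J|J|\inf_Jg\le2\int_{\Omega\cap\{w>\kappa\theta\}}g .
\]
Now integrate over $\theta\in(0,\infty)$.
\end{proof}

\section{An $L^2$ Restriction Estimate for the Wave Packet Transform}\label{s.L2}

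\subsection{Trees and Well Separation}
For $z\in X$, let $I_z$ be the dyadic interval with $y\in I_z$ and $t\le|I_z|<2t$. The Fourier transform of $\phi_z$ is supported in
\[
\omega_z=(\eta-\delta/t,\ \eta+\delta/t).
\]
We call $z$ and $z'$ \emph{neighbors} if $\omega_z\cap\omega_{z'}\ne\emptyset$. Fix the constants
\[
\beta=\frac{b+\delta}2\in(\delta,b),\qquad B=\frac{C_2+\delta}{\beta-\delta}>1 .
\]

A \emph{top} is a pair $Q=(J,\xi)$ with $J$ dyadic and $\xi\in(b-\beta)|J|^{-1}\Z$. There are countably many tops. To each we attach the tent $T_Q=T(c_J,\xi,2|J|)$. Then $\sigma^w(T_Q)=w(4J)$, and
\begin{equation}\label{e.intent}
z\in T_Q\quad\text{whenever}\quad I_z\subset J\ \text{ and }\ -C_1<t(\eta-\xi)<C_2 .
\end{equation}

\begin{definition}
A \emph{tree} with top $(J,\xi)$ is a finite set $\tau\subset X$ such that the intervals $I_z$, $z\in\tau$, are distinct and contained in $J$, and
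\[
\beta<t(\eta-\xi)<C_2\qquad\text{for all }z\in\tau .
\]
A sequence of trees $\tau_1,\dots,\tau_n$ with tops $Q_k=(J_k,\xi_k)$ is \emph{well separated} if
\[
\xi_1\ge\dots\ge\xi_n\qquad\text{and}\qquad\tau_k\cap T_{Q_j}=\emptyset\ \text{ for }j<k .
\]
\end{definition}

By \eqref{e.intent}, a tree with top $Q$ lies in $T_Q$. Thus well separated trees are pairwise disjoint. Any subsequence of a well separated sequence is again well separated.

\begin{lemma}\label{l.geometry}
Let $\tau_1,\dots,\tau_n$ be well separated, let $Y$ be their union, and let $z\in\tau_j$.
\begin{enumerate}
\item[(i)] If $z'\in Y$ is a neighbor of $z$ and $Bt'<t$, then $I_{z'}\cap J_j=\emptyset$.
\item[(ii)] As $z'\in Y$ runs over the neighbors of $z$ with $t'\le Bt$, we have $\sum_{z'}1_{I_{z'}}\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z'\in\tau_k$ be a neighbor of $z$, and take $\zeta\in\omega_z\cap\omega_{z'}$. By the definition of a tree,
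\begin{equation}\label{e.zeta}
\beta-\delta<t(\zeta-\xi_j)<C_2+\delta,\qquad\beta-\delta<t'(\zeta-\xi_k)<C_2+\delta .
\end{equation}
We claim that
\begin{equation}\label{e.later}
j<k\quad\Longrightarrow\quad I_{z'}\not\subset J_j .
\end{equation}
Indeed, if $j<k$, then $\xi_k\le\xi_j<\zeta$, and so
\[
-C_1<-\delta<t'(\eta'-\zeta)<t'(\eta'-\xi_j)\le t'(\eta'-\xi_k)<C_2 .
\]
Since $z'\notin T_{Q_j}$, the claim follows from \eqref{e.intent}.

(i) If $Bt'<t$, then \eqref{e.zeta} gives $\zeta-\xi_k>(C_2+\delta)/t>\zeta-\xi_j$. Hence $\xi_j>\xi_k$ and $j<k$. As $|I_{z'}|\le|I_z|\le|J_j|$ and the intervals are dyadic, \eqref{e.later} shows that $I_{z'}$ and $J_j$ are disjoint.

(ii) Consider the points $z'\in Y$ whose rectangle $I_{z'}\times\omega_{z'}$ contains a given point of $\R^2$. Any two of them are neighbors and their time intervals intersect, so by (i) their scales differ by a factor of at most $B$. Their time intervals are also distinct. This holds by definition for points of the same tree, and by \eqref{e.later} for points of different trees. Therefore the rectangles overlap at most $2+\log_2B$ times.

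If $z'$ is a neighbor of $z$ with $t'\le Bt$, then $|\omega_{z'}\cap3\omega_z|\ge|\omega_z|/B$. Summing over these $z'$, we find for every $u\in\R$ that
\[
\frac{|\omega_z|}B\sum_{z'}1_{I_{z'}}(u)\le\int_{3\omega_z}\sum_{z'}1_{I_{z'}\times\omega_{z'}}(u,\zeta)\,d\zeta\le3(2+\log_2B)|\omega_z| .\qedhere
\]
\end{proof}

\subsection{The Restriction Estimate}
Fix $\lambda>0$ and a function $f$ such that $M_2f$ is finite at some point. Then $\int|f|^2\chi_I<\infty$ for every interval $I$, so $P(f)$ is well defined and continuous.

\begin{definition}
A tree $\tau$ with top $(J,\xi)$ is \emph{heavy} if
\[
\sum_{z\in\tau}|I_z|\min\big(|P(f)(z)|,\lambda\big)^2\ge\lambda^2|J| .
\]
\end{definition}

\begin{lemma}\label{l.restriction}
Let $\tau_1,\dots,\tau_n$ be well separated heavy trees with tops $(J_k,\xi_k)$. Then for every dyadic interval $J$,
\[
\lambda^2\sum_{k:\,J_k\subset J}|J_k|\lesssim\int_\R|f|^2\chi_J .
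\]
\end{lemma}

\begin{proof}
After passing to a subsequence, we may assume that $J_k\subset J$ for all $k$. Let $Y=\bigcup_k\tau_k$. For $z\in Y$, let $\gamma_z$ be the complex number with the same argument as $P(f)(z)$ and with modulus $\min(|P(f)(z)|,\lambda)$. Since the trees are heavy and disjoint,
\begin{equation}\label{e.A}
\lambda^2\sum_k|J_k|\le A:=\sum_{z\in Y}|I_z||\gamma_z|^2 .
\end{equation}
Put
\[
\rho(x)=1+i\,\frac{x-c_J}{|J|},\qquad\psi_z=\rho\,\phi_z,\qquad h=\sum_{z\in Y}|I_z|\gamma_z\psi_z .
\]
Then $|\rho|^{-2}=\chi_J$, and by Cauchy--Schwarz
\begin{equation}\label{e.CS}
A\le\sum_{z\in Y}|I_z|\overline{\gamma_z}\,P(f)(z)=\ip{f/\overline\rho}{h}\le\Big(\int_\R|f|^2\chi_J\Big)^{1/2}\|h\|_2 .
\end{equation}
By \eqref{e.A} and \eqref{e.CS}, it suffices to show that $\|h\|_2^2\lesssim A$.

Let $K(z,z')=|I_z||I_{z'}||\ip{\psi_z}{\psi_{z'}}|$. Since $\rho$ is a polynomial, $\widehat{\psi_z}$ is supported in $\omega_z$. Thus $K(z,z')=0$ unless $z$ and $z'$ are neighbors. Since $I_z\subset J$, we have $|\rho(x)|\le2+|x-y|/t$, and therefore
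\[
|\psi_z(x)|\lesssim t^{-1}(1+|x-y|/t)^{-6}.
\]
If $t'\le Bt$ and $u\in I_{z'}$, the triangle inequality gives
\[
1+\frac{|u-c_{I_z}|}{|I_z|}\lesssim\Big(1+\frac{|x-y|}t\Big)\Big(1+\frac{|x-y'|}{t'}\Big),
\]
and so $|I_z||\psi_z(x)|\lesssim\chi_{I_z}(u)^2(1+|x-y'|/t')^4$. Multiplying by $|\psi_{z'}(x)|$ and integrating over $x\in\R$ and $u\in I_{z'}$, we obtain
\[
K(z,z')\lesssim\int_{I_{z'}}\chi_{I_z}^2\qquad\text{if }t'\le Bt .
\]
Together with Lemma~\ref{l.geometry}, this shows that for $z\in\tau_j$
\begin{equation}\label{e.rows}
\sum_{z'\in Y:\,t'\le Bt}K(z,z')\lesssim\int_\R\chi_{I_z}^2\lesssim|I_z|,
\qquad
\sum_{z'\in Y:\,Bt'<t}K(z,z')\lesssim\int_{\R\setminus J_j}\chi_{I_z}^2 .
\end{equation}

Now expand $\|h\|_2^2$ and use the symmetry of $K$. For pairs with $t/B\le t'\le Bt$ we bound $|\gamma_z\gamma_{z'}|$ by $\frac12(|\gamma_z|^2+|\gamma_{z'}|^2)$, and for the other pairs we bound it by $\lambda^2$. By \eqref{e.rows},
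\[
\|h\|_2^2\lesssim A+\lambda^2\sum_j\sum_{z\in\tau_j}\int_{\R\setminus J_j}\chi_{I_z}^2 .
\]
For integers $l,m\ge0$, at most two dyadic intervals $I\subset J_j$ have length $2^{-l}|J_j|$ and distance $m|I|$ from $\R\setminus J_j$. For each of them, $\int_{\R\setminus J_j}\chi_I^2\lesssim|I|(1+m)^{-3}$. The intervals $I_z$, $z\in\tau_j$, are distinct, so the sum over $z\in\tau_j$ is $O(|J_j|)$. Hence $\|h\|_2^2\lesssim A+\lambda^2\sum_j|J_j|\le2A$ by \eqref{e.A}.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

\subsection{Preliminary Reductions}
Let $f\in L^q(w)$. Muckenhoupt's theorem, applied to $|f|^2\in L^{q/2}(w)$, gives
\begin{equation}\label{e.muck}
\|M_2f\|_{L^q(w)}\lesssim\|f\|_{L^q(w)} .
\end{equation}
In particular $M_2f$ is finite almost everywhere, and Section~\ref{s.L2} applies. We will prove the following statement.

\begin{proposition}\label{p.level}
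There are constants $c,C>0$ with the following property. For every $\lambda>0$ there is a countable union of tents $E$ such that
\begin{equation}\label{e.cost}
\mu^w(E)\le\Lambda:=C\lambda^{-2}\int_{\{M_2f\ge c\lambda\}}(M_2f)^2\,w,
\end{equation}
such that $|P(f)|<\lambda$ on $X\setminus E$, and such that every tent $T$ satisfies
\begin{equation}\label{e.size}
\int_{T^\ell_+\setminus E}|P(f)|^2\,d\nu\lesssim\lambda^2\sigma^w(T).
\end{equation}
\end{proposition}

Note that $\Lambda<\infty$, by \eqref{e.muck} and because $q>2$.

Let us deduce the theorem. Replacing $(f,\phi)$ by $(\overline f,\overline\phi)$ changes $P(f)(y,\eta,t)$ into $\overline{P(f)(y,-\eta,t)}$. The reflection $\eta\mapsto-\eta$ preserves $\nu$ and $\sigma^w$, and it interchanges $C_1$ with $C_2$ and $T^\ell_+$ with $T^\ell_-$. So the proposition also holds with $T^\ell_-$ in place of $T^\ell_+$. Removing both exceptional sets, and adjusting the constants, we get
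\[
\mu^w\big(\s^w(P(f))>C\lambda\big)\lesssim\lambda^{-2}\int_{\{M_2f\ge c\lambda\}}(M_2f)^2\,w .
\]
Since $q>2$, Fubini's theorem now gives
\begin{equation}\label{e.final}
\|P(f)\|_{\mathcal L^q(X,\sigma^w,\s^w)}^q\lesssim\int_\R(M_2f)^2\Big(\int_0^{M_2f/c}\lambda^{q-3}\,d\lambda\Big)w\lesssim\int_\R(M_2f)^q\,w ,
\end{equation}
and Theorem~\ref{t.main} follows from \eqref{e.muck}.

It remains to prove Proposition~\ref{p.level}. Fix $\lambda>0$. We first construct a union of tents $E$ that satisfies \eqref{e.cost} and meets every heavy tree. We then show that this forces the two bounds outside $E$.

\subsection{Selection of the Tents}\label{ss.select}

\subsubsection{Finitely many trees}
Suppose we are given finitely many heavy trees, each with its top. Go through them in order of decreasing top frequency, breaking ties arbitrarily. Keep a tree if it is disjoint from the tents $T_Q$ of all trees kept before it. The kept trees $\tau_1,\dots,\tau_n$, with tops $Q_k=(J_k,\xi_k)$, are well separated. Each of the given trees meets $\bigcup_kT_{Q_k}$: a discarded tree does so by the rule, and a kept tree is nonempty and lies in its own tent.

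Let $a_I$ be the number of indices $k$ with $J_k=I$. By Lemma~\ref{l.restriction} and \eqref{e.tail}, the hypothesis of Lemma~\ref{l.packing} holds with $g=(c\lambda)^{-2}(M_2f)^2$ for a suitable constant $c>0$. Taking $J=J_k$ in that hypothesis shows that $g\ge1$ on $J_k$. Hence $\Omega\subset\{M_2f\ge c\lambda\}$. By doubling and Lemma~\ref{l.packing},
\begin{equation}\label{e.finite}
\sum_k\sigma^w(T_{Q_k})=\sum_Ia_I\,w(4I)\le\Lambda ,
\end{equation}
provided that the constant $C$ in \eqref{e.cost} is large enough. Neither $c$ nor $C$ depends on the given trees.

\subsubsection{All trees}
Let $\mathbf Q$ be the set of all tops. We identify the subsets of $\mathbf Q$ with the points of the compact product space $\{0,1\}^{\mathbf Q}$. The set
\[
\mathcal K=\Big\{\mathcal F\subset\mathbf Q:\ \sum_{Q\in\mathcal F}\sigma^w(T_Q)\le\Lambda\Big\}
\]
is closed, because the condition can be tested on finite partial sums. For a heavy tree $\tau$, let $\mathcal K_\tau$ consist of those $\mathcal F\in\mathcal K$ for which $\tau$ meets $\bigcup_{Q\in\mathcal F}T_Q$.

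A point $z$ lies in $T_Q$ for only finitely many tops $Q=(J,\xi)$ with $\sigma^w(T_Q)\le\Lambda$. Indeed, for such a top,
\[
y\in4J,\qquad|J|>t/2,\qquad|\xi-\eta|<\max(C_1,C_2)/t .
\]
Moreover $w((y-|J|,y+|J|))\le w(6J)\lesssim\Lambda$, which bounds $|J|$ from above since $w(\R)=\infty$. This leaves finitely many $J$, and finitely many $\xi$ for each.

As $\tau$ is finite, membership of $\mathcal F\in\mathcal K$ in $\mathcal K_\tau$ therefore depends on finitely many coordinates, and $\mathcal K_\tau$ is closed. By \eqref{e.finite}, any finitely many of the sets $\mathcal K_\tau$ have a common element. By compactness, some $\mathcal F\in\mathcal K$ belongs to all of them. The set
\[
E=\bigcup_{Q\in\mathcal F}T_Q
\]
satisfies \eqref{e.cost} and meets every heavy tree.

\subsection{The $L^\infty$ Part of the Size}
Given $\xi\in\R$ and a dyadic interval $J$, let $\xi_J$ be the least element of $(b-\beta)|J|^{-1}\Z$ with $\xi_J\ge\xi$. If $I_z\subset J$, then $t\le|J|$, so $0\le t(\xi_J-\xi)\le b-\beta$. Thus
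\begin{equation}\label{e.round}
I_z\subset J\ \text{ and }\ b<t(\eta-\xi)<C_2\quad\Longrightarrow\quad\beta<t(\eta-\xi_J)<C_2 .
\end{equation}

Let $z\in X\setminus E$ and choose any $\xi$ with $b<t(\eta-\xi)<C_2$. By \eqref{e.round}, the singleton $\{z\}$ is a tree with top $(I_z,\xi_{I_z})$. It misses $E$, so it is not heavy. This says exactly that $|P(f)(z)|<\lambda$.

\subsection{The $L^2$ Part of the Size}
Fix a tent $T=T(x,\xi,s)$. For each dyadic interval $I$, put
\[
Z_I=\{z\in T^\ell_+\setminus E:\ I_z=I\},\qquad a_I=\sup_{Z_I}|P(f)|^2,
\]
with $a_I=0$ if $Z_I$ is empty.

Let $J$ be dyadic, and pick one point from each of finitely many sets $Z_I$ with $I\subset J$. By \eqref{e.round}, these points form a tree with top $(J,\xi_J)$. It misses $E$, so it is not heavy. The truncation at $\lambda$ has no effect outside $E$, so taking the supremum over all such choices gives
\[
\sum_{I\subset J}a_I|I|\le\lambda^2|J| .
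\]
Thus Lemma~\ref{l.packing} applies with $g=\lambda^2$. If $Z_I\ne\emptyset$, then $I$ meets $(x-s,x+s)$ and $|I|<2s$. Hence $\Omega\subset(x-3s,x+3s)$.

For $z\in Z_I$ we have $y\in I$, $|I|/2<t\le|I|$ and $0<\eta-\xi<C_2/t$. In particular $(y-t,y+t)\subset3I$, and
\[
\nu(Z_I)\le w(3I)\,|I|\int_{|I|/2}^{|I|}\frac{C_2}{t^2}\,dt=C_2\,w(3I).
\]
By doubling and Lemma~\ref{l.packing},
\[
\int_{T^\ell_+\setminus E}|P(f)|^2\,d\nu\le\sum_Ia_I\,\nu(Z_I)\lesssim\sum_Ia_I\,w(I)\lesssim\lambda^2w((x-3s,x+3s))\lesssim\lambda^2\sigma^w(T).
\]
This is \eqref{e.size}. The proofs of Proposition~\ref{p.level} and Theorem~\ref{t.main} are complete. \qed

\begin{remark}
The relation $r=q/2$ was used only in \eqref{e.muck}. For every $2<q<\infty$, every $1<r<\infty$ and every $w\in\A_r$, the proof of \eqref{e.final} therefore gives
\[
\|P(f)\|_{\mathcal L^q(X,\sigma^w,\s^w)}\lesssim\|M_2f\|_{L^q(w)}
\]
whenever the right side is finite. The constant now depends on $r$ and $[w]_{\A_r}$ in place of $[w]_{\A_{q/2}}$.
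\end{remark}

\begin{thebibliography}{99}

\bibitem{au}
A.~Amenta and G.~Uraltsev.
\newblock The bilinear Hilbert transform in UMD spaces.
\newblock arXiv:1909.06416, 2019.

\bibitem{dbe}
N.~G. de Bruijn and P.~Erd\H os.
\newblock A colour problem for infinite graphs and a problem in the theory of relations.
\newblock {\em Indag. Math.}, 13, 1951.

\bibitem{carleson}
L.~Carleson.
\newblock On convergence and growth of partial sums of Fourier series.
\newblock {\em Acta Math.}, 116:135--157, 1966.

\bibitem{dtt}
C.~Demeter, T.~Tao, and C.~Thiele.
\newblock Maximal multilinear operators.
\newblock arXiv:math/0510581, 2005.

\bibitem{dpf}
F.~Di~Plinio and A.~Fragkos.
\newblock The weak-type Carleson theorem via wave packet estimates.
\newblock arXiv:2204.08051, 2022.

\bibitem{dpo}
F.~Di~Plinio and Y.~Ou.
\newblock A modulation invariant Carleson embedding theorem outside local $L^2$.
\newblock {\em J. Anal. Math.}, 135(2):675--711, 2018.

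\bibitem{dl}
Y.~Do and M.~Lacey.
\newblock Weighted bounds for variational Fourier series.
\newblock {\em Studia Math.}, 211(2):153--190, 2012.

\bibitem{dlew}
Y.~Do and M.~Lewers.
\newblock Generalized Carleson embeddings into weighted outer measure spaces.
\newblock arXiv:2007.13997, 2020.

\bibitem{dt}
Y.~Do and C.~Thiele.
\newblock $L^p$ theory for outer measures and two themes of Lennart Carleson united.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 52(2):249--296, 2015.

\bibitem{hls}
T.~S. H\"anninen, E.~Lorist, and J.~Sinko.
\newblock Weighted $L^p\to L^q$-boundedness of commutators and paraproducts in the Bloom setting.
\newblock arXiv:2303.14855, 2023.

\bibitem{lt1997}
M.~Lacey and C.~Thiele.
\newblock $L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$.
\newblock {\em Ann. of Math. (2)}, 146(3):693--724, 1997.

\bibitem{lt2000}
M.~Lacey and C.~Thiele.
\newblock A proof of boundedness of the Carleson operator.
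\newblock {\em Math. Res. Lett.}, 7(4):361--370, 2000.

\bibitem{muck}
B.~Muckenhoupt.
\newblock Weighted norm inequalities for the Hardy maximal function.
\newblock {\em Trans. Amer. Math. Soc.}, 165:207--226, 1972.

\bibitem{osttw}
R.~Oberlin, A.~Seeger, T.~Tao, C.~Thiele, and J.~Wright.
\newblock A variation norm Carleson theorem.
\newblock {\em J. Eur. Math. Soc.}, 14(2):421--464, 2012.

\bibitem{pereyra}
M.~C. Pereyra.
\newblock Dyadic harmonic analysis and weighted inequalities: the sparse revolution.
\newblock arXiv:1812.00850, 2018.

\bibitem{uraltsev}
G.~Uraltsev.
\newblock Variational Carleson embeddings into the upper 3-space.
\newblock arXiv:1610.07657, 2016.

\end{thebibliography}

\end{document}
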